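\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\dv}{\operatorname{div}}
\def\norm#1{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Large 2D Schr\"odinger maps into the hyperbolic plane]{Sharp exponential relaxation time and decay for large 2D Schr\"odinger maps into the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"odinger maps from $\R^2$ into the hyperbolic plane are conjectured to scatter at every energy. We show that the bounds in this conjecture must be exponential. For data of energy $E$ supported in the unit disc, the solution can stay at large amplitude for a time $e^{E/8\pi}$, and for radial data this is optimal up to powers of $E$. The space-time $L^4$ norm of the gradient can be exponentially large as well. We also prove time-averaged decay at every energy and without symmetry: in sublinear regions for all solutions, and in the whole plane for solutions with values in an explicit geodesic ball. The estimates hold as long as the solution is smooth, and the conjecture itself is not settled.
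\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about large solutions of the Schr\"odinger map problem
\begin{align}\label{eq:SM}
\p_tu=J(u)\tau(u),\quad u(0)=u_0,
\end{align}
where $u(x,t):\R^2\times I\to \Hy^2$, the target has curvature $-1$, $J$ is its complex structure and $\tau(u)$ is the tension field. We consider smooth maps which tend to a fixed point $o\in\Hy^2$ at infinity (see Section 2), and write $\rho=\operatorname{dist}(u,o)$. The energy and the mass
\[
\mathcal E(u)=\frac12\int_{\R^2}|\nabla u|^2dx,\qquad M(u)=\int_{\R^2}(\cosh\rho-1)dx
\]
are conserved; for the mass see \cite{NSVZ}. The scaling $u(x,t)\to u(\lambda x,\lambda^2t)$ preserves \eqref{eq:SM} and $\mathcal E$, so the problem is energy critical.

For small data the theory is well developed. When the target is the sphere, Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} proved global well-posedness for small energy, by combining the caloric gauge with local smoothing and maximal function estimates. Guo \cite{Guo} found a spherically averaged maximal function estimate, which treats small Besov data with one angular derivative by a direct iteration. For general compact K\"ahler targets see Li \cite{Li}.

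For large data, it was conjectured in \cite{BIKT2} that all finite energy solutions of \eqref{eq:SM} are global and scatter, and that the same is true for the sphere below the energy $4\pi$. The scattering statement for the sphere was recently disproved by Wei \cite{Wei} and by Chung and Han \cite{CH}. For $\Hy^2$ the conjecture was proved in \cite{BIKT2} for equivariant maps. Dodson and Smith \cite{DS} showed that an $\ell^2L^4_{t,x}$ bound on the differentiated field prevents blow-up. They also pointed out that the radial case, settled for the sphere in \cite{GK}, was open for $\Hy^2$.

Since $\Hy^2$ contains no harmonic sphere, \eqref{eq:SM} is usually compared with a defocusing Schr\"odinger equation. We show that quantitatively it behaves quite differently. The mass is exponential in the amplitude, while it can pass into the region of small amplitude only at a rate bounded by the energy. To measure this, let $[0,T_+)$ be the forward lifespan of $u$, and put
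\[
A(u)=\int_{\R^2}\Big(1-\frac1{\cosh\rho}\Big)dx,\qquad M_+(u)=\int_{\{\rho\geq1\}}(\cosh\rho-1)dx.
\]
Note that $A(u)$ is at most the area of $\{u\neq o\}$. The \emph{relaxation time} is
\[
T_*=\sup\{T<T_+:\ M_+(u(t))\geq M/2 \text{ for all } 0\le t\leq T\},
\]
with $T_*=0$ if this set is empty. Our first result identifies $T_*$ with the mass, up to powers of the energy.

\begin{thm}\label{thm:relax}
Let $E\geq1$, and let $u$ be a solution of \eqref{eq:SM} with energy at most $E$ and mass $M>0$.

(1) If $A(u_0)\leq M/20$, then $T_*\geq\min(T_+,M/(8E))$.

(2) If $u$ is radial, then $T_*\les E^2M$. Moreover, for every $T<T_+$,
\begin{align}\label{eq:measure}
\big|\{t\in[0,T]:M_+(u(t))\geq M/2\}\big|\les E^2M+(E^2M)^{2/3}T^{1/3}.
\end{align}
\end{thm}

\begin{cor}\label{cor:sharp}
Let $E$ be large, and consider radial data of energy at most $E$ which equal $o$ outside the unit disc. For all such data
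\[
T_*\les E^{5/2}e^{E/8\pi},
\]
and for some of them
\[
T_*\geq \min\Big(T_+,\frac{1}{8E}e^{E/8\pi}\Big).
\]
\end{cor}

\begin{rem}
Rough data are not needed to see the exponential delay. Let $0\leq\chi\leq 1$ be a fixed radial bump function with $\chi=1$ near the origin, and let $u_0$ move a distance $\Lambda\chi(x)$ from $o$ along a geodesic. All covariant derivatives of $u_0$ are $O(\Lambda)$, but $M\sim e^{\Lambda}$. Unless the solution blows up earlier, Theorem \ref{thm:relax} gives $\Lambda^{-2}e^\Lambda\les T_*\les\Lambda^4e^\Lambda$. In contrast, for the 2D defocusing cubic Schr\"odinger equation with data $\Lambda\chi$, the pseudo-conformal law gives decay after a time polynomial in $\Lambda$.
\end{rem}

The same mechanism gives a lower bound for the scattering norm. Let $S(E)$ be the supremum of $\int_\R\int_{\R^2}|\nabla u|^4dxdt$ over the solutions with energy at most $E$, and put $S(E)=\infty$ if one of them is not global. In its usual quantitative form, the conjecture asserts that $S(E)<\infty$ for all $E$.

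\begin{thm}\label{thm:L4}
Let $E$ be large, and assume
\begin{align}\label{eq:data}
\mathcal E(u_0)<E,\quad M(u_0)>e^{E/8\pi},\quad A(u_0)<2\pi.
\end{align}
These conditions define a nonempty open set of data. For $0\leq t<\min(T_+,1/E)$ one has
\[
\int_{\R^2}|\nabla u(t)|^4dx\geq\exp\Big(\frac{E}{8\pi}-C\sqrt{E\log E}\Big).
\]
In particular, $S(E)\geq\exp\big(E/8\pi-C\sqrt{E\log E}\big)$.
\end{thm}

\begin{rem}
Thus no estimate with constants polynomial in $E$ can control the scattering norm. Composing with a covering map, the same holds for maps into any closed hyperbolic surface. We do not claim that $1/8\pi$ is the optimal exponent for $S(E)$.
\end{rem}

Next we drop all symmetry and ask which solutions decay. The answer below depends on the amplitude, and not on the size of the energy.

\begin{thm}\label{thm:decay}
Let $u$ be a nonconstant solution of \eqref{eq:SM} on $[0,T]$ with energy $E$ and mass $M$, and let $\ell=(M/E)^{1/2}$.

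(1) For all $y\in\R^2$ and $R\geq\ell$,
\begin{align}\label{eq:local}
\frac1T\int_0^T\int_{|x-y|\leq R}\frac{|\nabla u|^2}{1+\cosh\rho}\,dxdt\les\frac{E}{\log\big(2+T/(R\ell)\big)}.
\end{align}

(2) If $\cosh\rho\leq9$ on $\R^2\times[0,T]$, then
\begin{align}\label{eq:global}
\frac1T\int_0^T\int_{\R^2}\rho^4\,dxdt\les\frac{ME}{\log(2+T/\ell^2)}.
\end{align}
The implicit constants are absolute.
\end{thm}

\begin{rem}
By (1), there is no nonconstant time-periodic solution, and the weighted energy of a global solution leaves every region $|x|=o(t)$ on average. By (2), there is no travelling wave or travelling breather with $\cosh\rho\leq9$, whatever its energy.

These results fall short of the conjecture. They do not exclude blow-up, they give decay only in the time average, and they do not exclude a solitary structure which has large amplitude and moves at a nonzero mean speed.
\end{rem}

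The lower bounds come from the conservation of mass and Moser's argument \cite{Moser} for the Moser--Trudinger inequality. The decay estimates come from the local conservation law for the momentum of the undifferentiated map. For the sphere this momentum is classical in the physics literature, see e.g.\ \cite{PT}; for $\Hy^2$ it has no singularity, and the trace of its stress tensor is nonnegative. We use it with weights of Morawetz type \cite{LS}. For \eqref{eq:global} we use the interaction functional of \cite{CKSTT}, together with the localization and logarithmic averaging of Dodson and Murphy \cite{DM}. As \eqref{eq:SM} is not Galilean invariant, the interaction functional is not monotone for general solutions, and the number $9$ is the point where its density loses its sign.

\section{Definitions and Notations}

We write $X\les Y$ if $X\leq CY$ with an absolute constant $C$, and $X\sim Y$ if $X\les Y\les X$. The disc of radius $r$ about the origin is $B_r$. Repeated indices are summed over $1,2$.

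Let $(\rho,\theta)$ be geodesic polar coordinates about $o$. Then $w=e^{i\theta}\sinh\rho\in\C$ is a smooth global coordinate on $\Hy^2$, in which \eqref{eq:SM} reads
\[
\p_tw=i\big(\sqrt{1+|w|^2}\,\Delta w-w\,\Delta\sqrt{1+|w|^2}\big).
\]
By a solution on $I$ we mean one with $w\in C(I;H^k(\R^2))$ for every $k$. Data in this class have a unique maximal solution, see \cite{McG}, and by uniqueness radial data $w_0=w_0(|x|)$ give radial solutions. Open sets of data refer to the $H^2$ topology for $w_0$.

Where $w\neq0$ we have $|\nabla u|^2=|\nabla\rho|^2+\sinh^2\rho\,|\nabla\theta|^2$, and the equation becomes
\begin{align}\label{eq:polar}
\begin{cases}
\sinh\rho\;\p_t\rho=-\dv(\sinh^2\rho\,\nabla\theta),\\
\sinh\rho\;\p_t\theta=\Delta\rho-\sinh\rho\cosh\rho\,|\nabla\theta|^2.
\end{cases}
\end{align}
We define the mass density, its current and the momentum density by
\[
n=\cosh\rho-1,\qquad q=n(n+2)\nabla\theta,\qquad p=n\nabla\theta,
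\]
and we put
\[
f=\log\Big(1+\frac n2\Big),\qquad h=\frac{|\nabla\rho|^2}{n+2}+n(n+1)|\nabla\theta|^2,\qquad \sigma=\tanh\frac\rho2 .
\]
Note that $n(n+2)=\sinh^2\rho$, $\sigma^2=n/(n+2)$ and $df/d\rho=\sigma$. The quantities $n,q,p,f,h$ are smooth across $w=0$. Indeed $q=\operatorname{Im}(\bar w\nabla w)$, $p=q/(n+2)$, and $h=(\operatorname{Hess}f)(\p_ku,\p_ku)$. From the definitions,
\begin{align}\label{eq:h}
\frac{|\nabla u|^2}{n+2}\leq h\leq|\nabla u|^2,\qquad \Big|h-\frac12|\nabla u|^2\Big|\leq\frac{\sigma^2}{2}|\nabla u|^2 .
\end{align}
The second inequality follows from $h-\frac12|\nabla u|^2=\frac12\sigma^2(\sinh^2\rho\,|\nabla\theta|^2-|\nabla\rho|^2)$. We also have $\rho^2\leq2n$, $\sigma^2\leq n/2$, $f\leq n/2$ and $|p|\leq\sigma|\nabla u|$. So if $u$ has mass $M$ and energy at most $E$, then
\begin{align}\label{eq:L1}
\norm{f}_{L^1}\leq M/2,\qquad \norm{p}_{L^1}\leq\norm{\sigma|\nabla u|}_{L^1}\leq\sqrt{ME}.
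\end{align}

The following form of Moser's argument \cite{Moser} will be used for both the upper and the lower bounds.

\begin{lem}\label{lem:MT}
Let $E\geq1$, and let $v\in H^1_0(B_b)$ satisfy $v\geq0$ and $\frac12\int|\nabla v|^2\leq E$. Then
\begin{align}\label{eq:MT}
\int_{B_b}e^vdx\les b^2E^{1/2}e^{E/8\pi}.
\end{align}
Put $L_*=E/16\pi$ and $L_1=\max\big(0,\frac12\log(b^2\int|\nabla v|^4)\big)$. If $L_1\leq L_*$, then
\begin{align}\label{eq:MT2}
\int_{B_b}e^vdx\les b^2E\exp\Big(\frac E{8\pi}-2\big(\sqrt{L_*}-\sqrt{L_1}\big)^2\Big).
\end{align}
\end{lem}

\begin{proof}
By scaling we take $b=1$. Symmetric decreasing rearrangement preserves $\int e^v$ and does not increase the $L^2$ and $L^4$ norms of $\nabla v$. So we may assume that $v$ is radial, with $\frac12\int|\nabla v|^2\leq E$ and, for \eqref{eq:MT2}, $\int|\nabla v|^4\leq e^{2L_1}$.

Write $r=e^{-L}$. The Cauchy--Schwarz inequality gives $v(r)\leq(EL/\pi)^{1/2}$. Since $r\,dr=e^{-2L}|dL|$, the relevant exponent is
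\[
\Phi(L)=\Big(\frac{EL}\pi\Big)^{1/2}-2L=\frac E{8\pi}-2\big(\sqrt L-\sqrt{L_*}\big)^2 .
\]
Thus $\int e^v\leq2\pi\int_0^\infty e^{\Phi(L)}dL\les(1+\sqrt{L_*})e^{E/8\pi}$, which is \eqref{eq:MT}.

Let $r_1=e^{-L_1}$. By H\"older's inequality,
\[
\int_0^{r_1}|v'|dr\leq\Big(\int_0^{r_1}|v'|^4r\,dr\Big)^{1/4}\Big(\int_0^{r_1}r^{-1/3}dr\Big)^{3/4}\les (e^{2L_1}r_1^2)^{1/4}=1 .
\]
Hence $\int_{B_{r_1}}e^v\les e^{\Phi(L_1)}$. As $\Phi$ is increasing on $[0,L_*]$, the annulus $r_1<r<1$ contributes at most $2\pi L_1e^{\Phi(L_1)}$. This proves \eqref{eq:MT2}.
\end{proof}

\section{Conservation laws and the virial identity}

\begin{lem}\label{lem:cons}
Every solution of \eqref{eq:SM} satisfies
\begin{align}\label{eq:cons}
\p_tn+\dv q=0,\qquad \p_tp_j+\p_k\Sigma_{jk}=\p_j\Delta f,
\end{align}
where
\[
\Sigma_{jk}=\langle\p_ju,\p_ku\rangle+\delta_{jk}\Big(h-\frac12|\nabla u|^2\Big).
\]
Moreover $\Sigma_{jj}=2h$ and $|\Sigma|\les|\nabla u|^2$.
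\end{lem}

\begin{proof}
All the terms in \eqref{eq:cons} are continuous, and they vanish in the interior of $\{w=0\}$. So it is enough to work where $w\neq0$. The first identity is the first equation of \eqref{eq:polar}. For the second one, write
\[
\p_tp_j=\p_j(n\,\p_t\theta)+\p_tn\,\p_j\theta-\p_t\theta\,\p_jn .
\]
Since $n=\sigma\sinh\rho$ and $\Delta f=\sigma\Delta\rho+|\nabla\rho|^2/(n+2)$, the second equation of \eqref{eq:polar} gives
\[
n\,\p_t\theta=\sigma\Delta\rho-n(n+1)|\nabla\theta|^2=\Delta f-h .
\]
Using both equations,
\begin{align*}
\p_tn\,\p_j\theta-\p_t\theta\,\p_jn
&=-\dv(\sinh^2\rho\,\nabla\theta)\p_j\theta-\big(\Delta\rho-\sinh\rho\cosh\rho\,|\nabla\theta|^2\big)\p_j\rho\\
&=-\p_k\big(\p_j\rho\,\p_k\rho+\sinh^2\rho\,\p_j\theta\,\p_k\theta\big)+\frac12\p_j|\nabla u|^2 .
\end{align*}
This gives \eqref{eq:cons}. The last two assertions follow from the definition of $\Sigma$ and \eqref{eq:h}.
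\end{proof}

The densities in \eqref{eq:cons} are at least quadratic in $w$ and its derivatives, so they lie in $W^{k,1}(\R^2)$ for every $k$. Hence, for any smooth vector field $X$ which is bounded together with its derivatives, we obtain the virial identity
\begin{align}\label{eq:virial}
\frac d{dt}\int X\cdot p\,dx=\int\p_kX_j\,\Sigma_{jk}\,dx-\int f\,\Delta\dv X\,dx .
\end{align}

The current $q$ can be exponentially large. The next lemma shows that the growth of $A$ is nevertheless controlled by the energy.

\begin{lem}\label{lem:area}
If $u$ has energy at most $E$, then $A(u(t))\leq A(u_0)+2E|t|$.
\end{lem}

\begin{proof}
We have $A=\int G(n)dx$ with $G(n)=n/(1+n)$. By \eqref{eq:cons},
\[
\frac{d}{dt}A=\int G''(n)\nabla n\cdot q\,dx=-2\int\frac{\sinh^2\rho}{\cosh^3\rho}\,\nabla\rho\cdot(\sinh\rho\,\nabla\theta)\,dx .
\]
The right-hand side is at most $\int|\nabla u|^2\leq2E$ in absolute value.
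\end{proof}

\section{Exponential lower bounds}

We first prove part (1) of Theorem \ref{thm:relax}. If $\rho<1$, then $n=(1-1/\cosh\rho)\cosh\rho\leq\frac85(1-1/\cosh\rho)$. So Lemma \ref{lem:area} gives
\begin{align}\label{eq:reservoir}
M_+(u(t))\geq M-\frac85\big(A(u_0)+2Et\big).
\end{align}
If $A(u_0)\leq M/20$ and $t\leq M/(8E)$, the right-hand side is larger than $M/2$, as claimed.

Next we construct data with exponentially large mass.

\begin{lem}\label{lem:data}
For large $E$ there is a radial datum which equals $o$ outside $B_1$ and satisfies \eqref{eq:data}. Every datum of energy at most $E$ which equals $o$ outside $B_1$ has $M\les E^{1/2}e^{E/8\pi}$.
\end{lem}

\begin{proof}
The second assertion is \eqref{eq:MT} with $v=\rho$. For the first one, take Moser's function
\[
v(x)=4\min\Big(\log\frac1{|x|},L_*\Big),\quad x\in B_1,\qquad L_*=\frac E{16\pi}.
\]
Then $\frac12\int|\nabla v|^2=16\pi L_*=E$. Keeping only the disc $|x|\leq e^{-L_*}$, we get for large $E$
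\[
\int(\cosh v-1)dx\geq\frac\pi2e^{2L_*}-\pi>e^{E/8\pi}.
\]
Approximate $v$ in $H^1_0(B_1)$ and almost everywhere by real radial functions $v_k\in C_c^\infty(B_1)$ with $\frac12\int|\nabla v_k|^2<E$. By Fatou's lemma, the datum $w_0=\sinh v_k$ has mass larger than $e^{E/8\pi}$ when $k$ is large. It also has $A(u_0)\leq\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L4}]
The functionals $\mathcal E,M,A$ are continuous on $H^2$, so the set \eqref{eq:data} is open. It is nonempty by Lemma \ref{lem:data}.

Fix $0\leq t<\min(T_+,1/E)$. By Lemma \ref{lem:area} we have $A(u(t))\leq9$, and so
\[
|\{\rho(t)\geq1\}|\leq\frac{9}{1-1/\cosh1}\leq9\pi .
\]
Let $v$ be the symmetric decreasing rearrangement of $(\rho(t)-1)_+$. Then $v\in H_0^1(B_3)$, and
\[
\frac12\int|\nabla v|^2\leq E,\qquad \int|\nabla v|^4\leq\int|\nabla u(t)|^4 .
\]
Since $E$ is large, \eqref{eq:reservoir} gives
\[
\frac12e^{E/8\pi}\leq M_+(u(t))\les\int_{B_3}e^vdx .
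\]
We apply Lemma \ref{lem:MT} with $b=3$. Either $L_1>L_*$, or \eqref{eq:MT2} yields
\[
\sqrt{L_*}-\sqrt{L_1}\les\sqrt{\log E}.
\]
In both cases $L_1\geq L_*-C\sqrt{E\log E}>0$. Therefore
\[
9\int|\nabla u(t)|^4dx\geq e^{2L_1}\geq\exp\Big(\frac E{8\pi}-2C\sqrt{E\log E}\Big).
\]
If $u$ is global, we integrate over $0\leq t\leq1/E$ and absorb the factor $1/(9E)$ in the error term. If it is not, then $S(E)=\infty$.
\end{proof}

\section{Relaxation of radial maps}

Throughout this section $u$ is radial, with mass $M>0$ and energy at most $E$, where $E\geq1$. Put $R_0=\sqrt{ME}$. We have $|\p_r\sigma|\leq\frac12|\p_r\rho|$, so the radial Sobolev argument of \cite{Strauss} and \eqref{eq:L1} give
\begin{align}\label{eq:strauss}
\sigma(r)^2\leq\int_r^\infty\sigma|\p_s\rho|\,ds\leq\frac{R_0}{2\pi r}.
\end{align}
This decay lets us cut off the virial weight at a radius comparable to $R_0$ without any error term involving the gradient.

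\begin{lem}\label{lem:mor}
For $R\geq R_0$ and $T<T_+$,
\[
\int_0^T\int_{B_R}h\,dxdt\les R\sqrt{ME}+\frac{MT}{R^2}.
\]
\end{lem}

\begin{proof}
Fix a smooth nonincreasing function $\beta$ on $[0,\infty)$ such that $\beta=1$ on $[0,1]$, $\beta(s)\geq s^{-2}$ for $s\geq1$, and $\beta(s)=s^{-2}$ for $s\geq2$. Let
\[
a(r)=\int_0^r\beta(s/R)ds,\qquad X(x)=a(|x|)\frac x{|x|}.
\]
Then $a\leq\frac52R$, $0<a'\leq a/r$ and $|\Delta\dv X|\les R^{-2}$. Since $u$ is radial,
\[
\p_kX_j\,\Sigma_{jk}=a'|\nabla u|^2+\Big(a'+\frac ar\Big)\Big(h-\frac12|\nabla u|^2\Big).
\]
For $r\leq R$ this equals $2h$. For $r\geq R$, by \eqref{eq:h} and \eqref{eq:strauss}, it is at least
\[
\Big(\frac{R^2}{r^2}-\frac{5R}{r}\cdot\frac{R_0}{4\pi r}\Big)|\nabla u|^2\geq0 .
\]
Now integrate \eqref{eq:virial} over $[0,T]$ and use \eqref{eq:L1}.
\end{proof}

The density $h$ degenerates at large amplitude. We therefore bound its integral from below by using only the region between the large amplitude core and the radius $R_0$.

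\begin{lem}\label{lem:cap}
If $M_+(u(t))\geq M/2$, then $\int_{B_{R_0}}h(t)\,dx\ges1/E$.
\end{lem}

\begin{proof}
For $r\geq R_0$, \eqref{eq:strauss} gives $\tanh(\rho/2)\leq(2\pi)^{-1/2}$, and hence $\rho\leq9/10$. Let $r_1\in(0,R_0)$ be the largest radius at which $\rho=1$. Applying \eqref{eq:MT} to $(\rho-1)_+\in H^1_0(B_{r_1})$, we get
\[
M\les M_+(u(t))\les r_1^2E^{1/2}e^{E/8\pi}.
\]
Thus $(R_0/r_1)^2\les E^{3/2}e^{E/8\pi}$, and so $\log(R_0/r_1)\les E$.

On the annulus $r_1<r<R_0$ we have $\rho<1$, so $h\geq|\nabla\rho|^2/3$ there. Also $\rho$ drops by at least $1/10$ across this annulus. The Cauchy--Schwarz inequality now gives
\[
\int_{B_{R_0}}h\,dx\geq\frac{2\pi}{3}\int_{r_1}^{R_0}|\p_r\rho|^2r\,dr\geq\frac{2\pi}{300\log(R_0/r_1)}\ges\frac1E .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relax} (2)]
Let $m(T)$ be the left-hand side of \eqref{eq:measure}. Use Lemmas \ref{lem:mor} and \ref{lem:cap} with $R=KR_0$, $K\geq1$. This gives
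\[
m(T)\leq C\big(KE^2M+K^{-2}T\big).
\]
Taking $K=\max\big(1,(T/E^2M)^{1/3}\big)$ we obtain \eqref{eq:measure}. If $T<T_*$, then $m(T)=T$, and a fixed large $K$ gives $T\les E^2M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The upper bound follows from Theorem \ref{thm:relax} (2) and the second part of Lemma \ref{lem:data}. For the lower bound, apply Theorem \ref{thm:relax} (1) to the datum of Lemma \ref{lem:data}, which has $A(u_0)\leq\pi\leq M/20$.
\end{proof}

\section{Decay without symmetry}

Here we prove Theorem \ref{thm:decay}. The weights are those of \cite{DM}. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. Let $c_0=\int\chi^4$, and put
\[
\phi=c_0^{-1}\chi^2*\chi^2,\qquad\psi(x)=\int_0^1\phi(sx)ds,\qquad X(x)=\psi(x)x .
\]
The function $\phi$ is smooth, radial, nonnegative and compactly supported, and $\phi\ges1$ on $B_1$. Since $x\cdot\nabla\psi=\phi-\psi$, we have
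\[
\p_kX_j=\delta_{jk}\phi+e_{jk},\qquad e_{jk}=(\psi-\phi)\Big(\delta_{jk}-\frac{x_jx_k}{|x|^2}\Big).
\]
The field $X$ is bounded together with its derivatives, and $|e(x)|\les\min(|x|,|x|^{-1})$. For $\lambda>0$ let $X_\lambda=\lambda X(\cdot/\lambda)$, $\phi_\lambda=\phi(\cdot/\lambda)$ and $e_\lambda=e(\cdot/\lambda)$. Then
\begin{align}\label{eq:logavg}
\sup_x\int_0^\infty|e_\lambda(x)|\frac{d\lambda}\lambda\les1 .
\end{align}
Define
\[
V_\lambda(y,t)=\int X_\lambda(x-y)\cdot p(x,t)\,dx .
\]
By \eqref{eq:L1}, \eqref{eq:virial} and Lemma \ref{lem:cons}, we have $|V_\lambda|\les\lambda\sqrt{ME}$ and
\begin{align}
\p_tV_\lambda&=2\int\phi_\lambda(x-y)h\,dx+O\Big(\int|e_\lambda(x-y)||\nabla u|^2dx+\frac M{\lambda^2}\Big),\label{eq:Vt}\\
\nabla_yV_\lambda&=-\int\phi_\lambda(x-y)p\,dx+O\Big(\int|e_\lambda(x-y)||p|\,dx\Big).\label{eq:Vy}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:decay} (1)]
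By \eqref{eq:h}, the left-hand side of \eqref{eq:local} is at most $2E$. So we may assume that $N=\frac12\log(T/(R\ell))\geq1$. Integrate \eqref{eq:Vt} over $[0,T]$, and then average with respect to $d\lambda/\lambda$ over the interval $[R\sqrt N,R\sqrt Ne^N]$. Using \eqref{eq:logavg}, $M=E\ell^2$ and $R\geq\ell$, we get
\[
\frac1T\int_0^T\int_{|x-y|\leq R}h\,dxdt\les\frac EN+\frac{E\ell^2}{R^2N}+\frac{ER\ell\sqrt Ne^N}{T}\les\frac EN .
\]
Together with \eqref{eq:h}, this is \eqref{eq:local}.
\end{proof}

For part (2) we need a lower bound for the main term of the interaction identity. This is the step that determines the size of the geodesic ball.

\begin{lem}\label{lem:pos}
If $n\leq8$ on $\R^2$, then
\[
Q_\lambda:=\iint\phi_\lambda(x-y)\big[2n(y)h(x)-q(y)\cdot p(x)\big]dxdy\geq c\int\rho^4dx-C\frac{M^2}{\lambda^2}.
\]
\end{lem}

\begin{proof}
Let $\chi_z=\chi((\cdot-z)/\lambda)$. Then $\phi_\lambda(x-y)=c_0^{-1}\lambda^{-2}\int\chi_z(x)^2\chi_z(y)^2dz$. Hence $Q_\lambda=c_0^{-1}\lambda^{-2}\int Q(z)dz$, where
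\[
Q(z)=2\int\chi_z^2n\int\chi_z^2h-\int\chi_z^2q\cdot\int\chi_z^2p .
\]
Fix $z$, and let $\mu=\int\chi_z^2n$. If $\mu=0$, then $Q(z)=0$. Otherwise put $\xi=\mu^{-1}\int\chi_z^2p$. Since $\int\chi_z^2(p-\xi n)=0$, we can write
\[
Q(z)=\mu\int\chi_z^2\big[2h-\xi\cdot q-2\xi\cdot(p-\xi n)\big]dx .
\]
Where $w\neq0$, the expression in square brackets equals
\[
\frac{2|\nabla\rho|^2}{n+2}+n\Big(2(n+1)|\nabla\theta|^2-(n+4)\,\xi\cdot\nabla\theta+2|\xi|^2\Big).
\]
The quadratic form in $(\nabla\theta,\xi)$ has discriminant
\[
(n+4)^2-16(n+1)=n(n-8)\leq0,
\]
so it is nonnegative. Almost everywhere on $\{w=0\}$ both the bracket and $\nabla\rho$ vanish. Using $n\geq\rho^2/2$ and $n+2\leq10$, we conclude that for every $z$
\[
Q(z)\geq\frac1{10}\int\chi_z^2\rho^2\int\chi_z^2|\nabla\rho|^2 .
\]
By the Gagliardo--Nirenberg inequality $\norm{g}_4^4\les\norm{g}_2^2\norm{\nabla g}_2^2$ with $g=\chi_z\rho$,
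\[
\int\chi_z^4\rho^4\les Q(z)+\frac{M}{\lambda^2}\int\chi_z^2\rho^2 .
\]
Integrating with respect to $\lambda^{-2}dz$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay} (2)]
The Gagliardo--Nirenberg inequality gives $\int\rho^4\les ME$ at each time. So we may assume that $N=\frac12\log(T/\ell^2)\geq1$. Consider the interaction functional
\[
I_\lambda(t)=\int n(y,t)V_\lambda(y,t)dy,\qquad |I_\lambda|\les\lambda M\sqrt{ME}.
\]
By \eqref{eq:cons} we have $I_\lambda'=\int(n\,\p_tV_\lambda+q\cdot\nabla_yV_\lambda)dy$. Then \eqref{eq:Vt} and \eqref{eq:Vy} give
\[
I_\lambda'=Q_\lambda+O\big(\mathcal R_\lambda+M^2/\lambda^2\big),
\]
where
\[
\mathcal R_\lambda=\iint|e_\lambda(x-y)|\big(n(y)|\nabla u(x)|^2+|q(y)||p(x)|\big)dxdy .
\]
Since $n\leq8$, we have $|q|\leq\sinh\rho\,|\nabla u|\les n^{1/2}|\nabla u|$, and so $\norm{q}_{L^1}\les\sqrt{ME}$. By \eqref{eq:L1} and \eqref{eq:logavg}, at each time
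\[
\int_0^\infty\mathcal R_\lambda\frac{d\lambda}\lambda\les ME .
\]
We now integrate over $[0,T]$, apply Lemma \ref{lem:pos}, and average with respect to $d\lambda/\lambda$ over $[\ell\sqrt N,\ell\sqrt Ne^N]$. This yields
\[
\frac1T\int_0^T\int\rho^4dxdt\les\frac{ME}N+\frac{M^2}{\ell^2N}+\frac{ME\ell^2\sqrt Ne^N}{T}\les\frac{ME}{N},
\]
which is \eqref{eq:global}.
\end{proof}

\end{document}
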